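\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title{Generic Charged Black Holes with Massive Dilaton\\ Have Exactly One Horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Static, spherically symmetric charged black holes with a massive dilaton are studied analytically, for both Born--Infeld and Maxwell electrodynamics. Numerical work has indicated that they have at most three horizons, and that two or three horizons occur on whole intervals of the mass.

We prove that every solution has at most three horizons, counted with multiplicity, and that the generic number is one. For almost all values of the charge $q$ and the dilaton mass $\gamma$, and for all values below the curve of triple degeneration, only countably many non-extremal black holes can have an inner horizon. All others continue to a singularity at $r=0$ without meeting a second horizon. No smallness assumption is made. We also prove that exceptional black holes with a regular inner horizon exist.
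\end{abstract}

\section{Introduction}

The inner horizon of a charged black hole (BH) is the place where general relativity ceases to predict the future. Whether it exists depends on the matter fields. The Reissner--Nordstr\"om solution has one, while the BH with a massless string dilaton has none. A realistic dilaton must be massive, and the resulting models lie between these two cases.

Gregory and Harvey \cite{GH} and Horne and Horowitz \cite{HH} began the study of these models for the Maxwell field. The former gave a plausibility argument for a single horizon at small $q\gamma$ and suggested that three horizons may occur otherwise. The latter concluded, from approximations and numerics, that large and strongly charged BH have a nonsingular inner horizon. For the Born--Infeld field, solutions with one, two and three horizons were reported in \cite{YFBT}. Boyadjiev and Fiziev \cite{BF} derived the algebraic system for the extremal horizons. From it and from numerical mass--radius curves they inferred that there are at most three horizons, with intervals of mass on which there are two or three.

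The general theorems do not cover these models. The bound of \cite{YCL} for spherical horizons needs the strong energy condition, which the mass term violates (see also \cite{YY}). The theorems of \cite{CLY} need a charged scalar. For a neutral, minimally coupled scalar, Hartnoll, Horowitz, Kruthoff and Santos \cite{HHKS} excluded inner horizons of planar anti-de Sitter BH when the squared mass is non-positive. For positive squared mass they found, by parameter counting and numerics, that an inner horizon requires fine tuning. Van de Moortel \cite{VdM} proved the formation of a spacelike singularity for small amplitudes of such a scalar. The dilaton is different: it is sourced by the charge, and asymptotic flatness fixes its amplitude. One has to show that this particular amplitude is not the fine-tuned one.

We do so here. Section 2 proves the bound of three horizons. Section 3 proves existence, uniqueness and analyticity of the relevant exteriors. Section 4 classifies the ways in which the interior can end. In Section 5 these facts give the main result, Theorem \ref{main}, which lowers the number of horizons from three to one for all but exceptional BH.

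\section{Formulation of the Problem}

We take the model of \cite{BF} with $V=\vp^2$ and $\alpha=-1$; the case $\alpha=1$ follows from $\vp\to-\vp$. The metric is $-\sigma^2f\,dt^2+f^{-1}dr^2+r^2d\Omega$. Let $q,\gamma>0$ and
\[
h=2\big(\sqrt{r^4+q^2}-r^2\big)\quad\text{(Born--Infeld)},\qquad h=q^2/r^2\quad\text{(Maxwell)}.
\]
In both cases $h\le q^2/r^2$. The function $\kappa=-rh'/2h$, equal to $r^2/\sqrt{r^4+q^2}$ or to $1$, is nondecreasing with values in $(0,1]$. Put
\[
A=he^{-2\vp},\quad \beta=\gamma^2r^2\vp,\quad B=\beta\vp,\quad U=A+B,\quad T=1-U .
\]
A prime denotes $d/dr$ and a dot denotes $d/ds$, where $s=\ln r$. The partial derivatives of $U(s,\vp)$ are $U_s=2(B-\kappa A)$ and $U_\vp=2(\beta-A)$. With $u=\dot\vp$ the field equations read
\begin{equation}\label{eq}
\dot f=T-f(1+u^2),\qquad f\dot u+Tu=\beta-A,\qquad \dot\sigma=u^2\sigma .
\end{equation}
As in \cite{BF}, solutions have $f\in C^1$ and $\vp\in C^2$, and horizons are the zeros of $f$. A horizon is \emph{regular} if $f'\neq0$ there and \emph{extremal} otherwise. A \emph{non-extremal BH} of radius $c$ is a solution with
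\begin{equation}\label{bvp}
f(c)=0<f'(c),\qquad f>0\ \text{ for } r>c,\qquad \vp(\infty)=0 .
\end{equation}
We normalize $\sigma(c)=1$.

Set $v=-u$, $K=|f|u^2$ and
\[
Z=\sigma rf,\qquad P=Zv,\qquad Y=\sigma r\,(T+fu^2-f).
\]
Equations \eqref{eq} give three identities, known in another gauge from \cite{GH,HH}:
\begin{equation}\label{div}
Z'=\sigma T,\qquad P'=\sigma(A-\beta),\qquad Y'=2\sigma(\kappa A-B).
\end{equation}
At a horizon $Z=P=0$, $T=rf'$ and $Y=\sigma r^2f'$.

For $u_n=d^n\vp/ds^n$, repeated differentiation of the dilaton equation gives
\begin{equation}\label{hier}
fu_{n+2}+(n\dot f+T)u_{n+1}=\Lambda_n,\qquad \frac{d}{ds}\big(Zf^nu_{n+1}\big)=Zf^{n-1}\Lambda_n ,
\end{equation}
where $\Lambda_0=\beta-A$ and $\Lambda_{n+1}=\dot\Lambda_n-(n\ddot f+\dot T)u_{n+1}$.

\subsection{Regular horizons}

The first lemma is of a standard type; compare \cite{BFM}.

\begin{lemma}\label{loc}
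If $T\ne0$ at $(R,\vp_R)$, there is a local solution with $f(R)=0$ and $\vp(R)=\vp_R$, analytic in $(r,R,\vp_R,q,\gamma)$. It is unique, even among one-sided solutions with bounded $u$. For $r_1$ close to $R$, the solutions with nearby horizon data are characterized by one analytic equation
\begin{equation}\label{D}
D\equiv u(r_1)-\Theta\big(f(r_1),\vp(r_1),q,\gamma\big)=0 ,
\end{equation}
and their horizon data are analytic functions of $(f(r_1),\vp(r_1),q,\gamma)$.
\end{lemma}

\begin{proof}
By \eqref{div}, $u=\int_R^r\sigma(\beta-A)\big/\int_R^r\sigma T$. The right side depends on $u$ only through the integrals $\vp=\vp_R+\int u\,ds$ and $\ln\sigma=\int u^2ds$. It is therefore a contraction in the supremum norm on a short interval, or on a small complex disc, and it is analytic in the parameters. The Jacobian of $(R,\vp_R)\mapsto(f(r_1),\vp(r_1))$ tends to $-f'(R)\neq0$ as $r_1\to R$. Inverting this map defines $\Theta$.
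\end{proof}

Linearizing the first equation \eqref{eq} at fixed $q,\gamma$ and using the second shows that $\sigma r(\delta f+2fu\,\delta\vp)$ does not depend on $r$. Hence, for any regular horizon $R$ that persists under the variation,
\begin{equation}\label{law}
\sigma r\,(\delta f+2fu\,\delta\vp)=-(\sigma T)|_R\;\delta R .
\end{equation}

\subsection{Extremal horizons}

At fixed $r$ the function $U$ is strictly convex in $\vp$. Its minimum point $\vp_*(r)$ solves
\[
\vp_*e^{2\vp_*}=h/(\gamma r)^2 ,
\]
so $\vp_*'<0$ and $\vp_*$ falls from $\infty$ to $0$. The minimum value $W(r)$ tends to $0$ as $r\to0$ and as $r\to\infty$, and $rW'=2A(\vp_*-\kappa)$. Thus $W$ has a single critical point $r_*$, a nondegenerate maximum, and
\begin{equation}\label{rstar}
\operatorname{sign}\big(\kappa(r)-\vp_*(r)\big)=\operatorname{sign}(r-r_*).
\end{equation}

By \eqref{eq}, an extremal horizon has $\vp=\vp_*$ and $W=1$. This is the algebraic system of \cite{BF}, and $W(r_*)=1$ is the \emph{discriminant curve} of that paper. Below the curve $W<1$. In the region $\cA=\{(q,\gamma):W(r_*)>1\}$ above it, the equation $W=1$ has two roots $R_-<r_*<R_+$. Since $W$ is strictly increasing in $q$ and in $\gamma$, the region $\cA$ is connected and the curve has measure zero.

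At an extremal horizon $Z''=-\sigma W'$. So a horizon of this kind at $R_-$ is a double zero with $f<0$ nearby, and one at $R_+$ is a double zero with $f>0$ nearby. At $r_*$ both $f$ and $T$ are $O((r-r_*)^2)$. By \eqref{eq} so is $\vp-\vp_*$, whence $Z'''=-\sigma W''>0$ and the zero is triple.

\subsection{The number of horizons}

\begin{lemma}\label{gap}
Let $b<c$ be consecutive horizons. If $f>0$ between them, then $b<r_*$. If $f<0$ between them, then $c>r_*$.
\end{lemma}

\begin{proof}
All integrals are over $(b,c)$. In both cases $\int\sigma\beta=\int\sigma A$.

Let $f>0$. Multiply $P'=\sigma(A-\beta)$ by $(\vp-\vp_*(b))_+$, and then by $(-\vp)_+$, and integrate. This gives $0\le\vp\le\vp_*(b)$. Moreover $\vp$ is not constant, because $\vp_*$ is not. Since $Y(b)\ge0\ge Y(c)$,
\[
\kappa(b)\int\sigma A\le\int\sigma\kappa A\le\int\sigma B<\vp_*(b)\int\sigma\beta=\vp_*(b)\int\sigma A .
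\]
By \eqref{rstar}, $b<r_*$.

Let $f<0$. Now $Y(b)\le0\le Y(c)$, so $\int\sigma B\le\kappa(c)\int\sigma\beta$. Denote by $\langle\cdot\rangle$ the mean with weight $\sigma r^2dr$. Jensen's inequality gives
\[
\langle\vp\rangle=\Big\langle\frac{he^{-2\vp}}{\gamma^2r^2}\Big\rangle>\frac{h(c)}{\gamma^2c^2}\,e^{-2\langle\vp\rangle},\qquad
\langle\vp\rangle^2\le\langle\vp^2\rangle\le\kappa(c)\langle\vp\rangle .
\]
Hence $\vp_*(c)<\langle\vp\rangle\le\kappa(c)$, and $c>r_*$.
\end{proof}

\begin{theorem}\label{three}
Every solution of \eqref{eq}, on any interval of $r>0$, has at most three horizons counted with multiplicity.
\end{theorem}

\begin{proof}
The zeros are isolated. List them in increasing order with multiplicity, and give each gap the sign of $f$. Give a gap of zero length the sign it would have if the multiple zero were split into simple ones. This is $+$ at $R_-$, $-$ at $R_+$, and $(+,-)$ at a triple zero. The signs then alternate.

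By Lemma \ref{gap}, a positive gap begins at a point $\le r_*$ and a negative gap ends at a point $\ge r_*$. Equality occurs only for the gaps inside a triple zero. So a negative gap is never followed by a positive one, and there are at most two gaps.
\end{proof}

\section{The Exterior Problem with Fixed Boundary}

By Lemma \ref{gap}, an inner horizon requires $c>r_*$. Also $W(c)\le U(c)<1$ for a non-extremal BH. We therefore consider the parameter set
\[
\cB=\{(q,\gamma,c):\ c>r_*,\ W(c)<1\}.
\]

\begin{lemma}\label{ext}
Let $(q,\gamma,c)\in\cB$ and $k=\kappa(c)$. Every solution of \eqref{bvp} satisfies, for $r\ge c$,
\begin{gather}
0<\vp\le\vp_*(c)<k,\qquad 0\le v<1+k,\label{e1}\\
T>f(1+2kv-v^2),\qquad (1+k)K\le A,\qquad 5T(c)\ge1-W(c).\label{e2}
\end{gather}
\end{lemma}

\begin{proof}
Monotonicity is obtained as in \cite{GH,HH}. On a maximal interval where $\vp'>0$, the function $(\beta-A)/r^2$ increases strictly, while $P$ starts from $0$ and is negative. Hence $\beta>A$ there, so $\vp>0$ and $P$ decreases. The interval is then unbounded, contrary to $\vp(\infty)=0$. Thus $v\ge0$. Also $\vp>0$, since $\vp\equiv0$ is not a solution on any interval. From $P'(c)\ge0$ we get $\vp(c)\le\vp_*(c)$.

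Next, $(Y-2kP)'=2\sigma[(\kappa-k)A+(k-\vp)\beta]\ge0$ and $Y(c)>0$. This gives the first inequality \eqref{e2}. Using it,
\[
\dot K=2v(A-\beta)-v^2T-K(1+v^2)\le2vA-2(1+kv)K .
\]
Since $\dot A=2(v-\kappa)A$, the ratio $y=K/A$ obeys $\dot y\le2v\,(1-(1+k)y)$. As $y(c)=0$, the second inequality follows.

Suppose that $v\ge1+k$ somewhere, and take the first such point. There $f\dot v\ge0$ and $T>0$, so $A-\beta=f\dot v+Tv>0$. As long as $v\ge1+k>1+\vp$, the derivative of $\ln(A/\beta)$ is $v(2+1/\vp)-2-2\kappa>0$. Therefore $A>\beta$ persists, and
\[
-\Lambda_1=2A(v-\kappa)(1+v)+\beta\Big(\frac v\vp+2v\vp-2-2v^2\Big)\ge\beta\Big[(1+\vp)\Big(\frac1\vp+2\vp\Big)-4\Big]>0 .
\]
By \eqref{hier}, $Zf\dot v$ increases. So $v\ge1+k$ from then on, which contradicts $\vp>0$.

Finally, at $r=c$ convexity gives $U-W\le2(A-\beta)(\vp_*-\vp)=2vT(\vp_*-\vp)\le4T$.
\end{proof}

These inequalities control the solution at infinity, locally uniformly in the parameters. First, $\ln\sigma\le2\int v\,ds\le2$. Since $(\sigma^2f)'=\sigma Y/r^2$ and $Y\ge Y(c)$, we have $f\ge e^{-4}T(c)(1-c/r)$. Then $K\le A$ bounds $\vp'$. The inequality $\int_c^r\sigma\beta\le\int_c^r\sigma A\le C$ and monotonicity bound $\vp$. With $f=1-2m/r$ and $2m'=U+K$, we obtain
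\begin{equation}\label{decay}
|\vp'|\le Cr^{-2},\qquad \vp\le Cr^{-3},\qquad 0<m\le C .
\end{equation}

\begin{theorem}\label{uniq}
For each $(q,\gamma,c)\in\cB$ the problem \eqref{bvp} has exactly one solution. Its mass is finite, and $\vp(c)$ is analytic on $\cB$.
\end{theorem}

\begin{proof}
On $[R,\infty)$ write the equations as
\[
2m'=U+K,\qquad \vp''-\gamma^2\vp=\Big(\frac1f-1\Big)\gamma^2\vp-\Big(1+\frac Tf\Big)\frac{\vp'}r-\frac A{fr^2}.
\]
Prescribe $m(R)$ and $\vp(R)$. Integrate the first equation and invert the second with the decaying Dirichlet Green function. On bounded sets of the norm $\sup|m|+\sup r^2(|\vp|+|\vp'|)$, the integral terms have size and Lipschitz constant $O(1/R)$. For large $R$ the contraction principle gives a unique solution in a fixed large ball, analytic in $(m(R),\vp(R),q,\gamma)$. By \eqref{decay} the ball can be chosen to contain all solutions of \eqref{bvp} with nearby parameters. Matching $\vp'(R)$ with the solution of Lemma \ref{loc} reduces \eqref{bvp} to one analytic equation for $\vp(c)$.

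Its roots are simple. Otherwise there is a nonzero variation $\eta=\delta\vp$, regular at $c$, with $\delta c=0$ and $\eta,\eta'=O(r^{-2})$. By \eqref{law}, $\delta f=-2fu\eta$, and the linearized dilaton equation becomes
\[
\frac d{ds}(Z\dot\eta)=Q\eta,\qquad Q=\sigma r\,(2A+\gamma^2r^2)+2\frac d{ds}(Zv^2).
\]
For $\chi=2v^2-kv-1$ this implies
\begin{gather*}
\frac d{ds}\big(Z\eta\dot\eta-Z\chi\eta^2\big)=Z(\dot\eta-\chi\eta)^2+\sigma rG\eta^2,\\
G=2A+\gamma^2r^2+k(A-\beta)+T-f\chi^2 .
\end{gather*}
Now $1+2kv-v^2-\chi^2=v^2[3-(2v-k)^2]$. By Lemma \ref{ext},
\[
G>(2+k)A+\gamma^2r^2(1-k\vp)-\big[(2+k)^2-3\big]K\ge0,
\]
because $(2+k)^2-3\le(1+k)(2+k)$. Integration over the exterior gives $\eta=0$, a contradiction.

By \eqref{e1}--\eqref{decay} and the lower bound on $f$, the solutions over a compact set of parameters form a compact set. Their number is therefore locally constant, and each depends analytically on the parameters. Now decrease $q$ to $0$ at fixed $\gamma,c$. This path stays in $\cB$, the estimates are uniform on it, and $\vp\le\vp_*(c)\to0$. The only limit is the Schwarzschild solution, which is also a simple root since then $Q>0$. So the number is one.
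\end{proof}

\section{The Interior Problem with Free Boundary}

\subsection{Possible ends of the interior}

Take a horizon $c$ with $f'(c)>0$. Let $(b,c)$ be the maximal interval on which the solution continues with $f<0$. We call $b$ the \emph{end}. If $b=0$, there is no inner horizon, and the Kretschmann scalar, which is at least $4(1-f)^2/r^4$, diverges as $r\to0$.

In the interior put $E=U+K$. From \eqref{eq},
\begin{equation}\label{E}
\dot E=U_s-K-u^2(E-1).
\end{equation}
We also use the proper time, $d\tau=dr/\sqrt{|f|}$, and the variables $a=\sigma\sqrt{|f|}$, $H=a_\tau/a$ and $z=s_\tau>0$. They satisfy
\begin{equation}\label{KS}
\begin{gathered}
\vp_{\tau\tau}+(H+2z)\vp_\tau=\frac{A-\beta}{r^2},\qquad z_\tau+(H+2z)z=\frac{U-1}{r^2},\\
H_\tau+(H+2z)H=\frac{U_s}{2r^2},
\end{gathered}
\end{equation}
with $K=r^2\vp_\tau^2$ and the constraint $z(2H+z)=(E-1)/r^2$.

In this subsection, constants are uniform when $(q,\gamma,c)$ ranges over a compact set and $b\ge b_0>0$.

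\begin{lemma}\label{ends}
Let $b>0$. Then $Z,P\to0$ at $b$, $K\le C(1+U)$ on $(b,c)$, and one of the following holds.
\begin{itemize}
\item[(i)] The end is \emph{regular}: $b$ is a regular horizon.
\item[(ii)] The end is \emph{extremal}: $W(b)=1$, and as $r\to b$ we have $\tau\to-\infty$, $\vp\to\vp_*(b)$ and $z,\vp_\tau,Y\to0$. Off the discriminant curve, $b=R_-$ and $H\to H_0=\sqrt{W'(b)/2b}$.
\end{itemize}
In both cases $c>r_*$.
\end{lemma}

\begin{proof}
Put $X=1+U$ and $\rho=r-b$. We have $|A-\beta|\le CX$ and $|\dot X|\le(2+C|u|)X$, whereas $\dot\sigma=u^2\sigma$. Since $u^2-C|u|$ is bounded below, for $r_0\le r$ and $j=1,2$ we get
\begin{equation}\label{M}
(\sigma X^j)(r_0)\;e^{|\vp(r_0)-\vp(r)|}\le C\,(\sigma X^j)(r).
\end{equation}
In particular $\sigma X\le C\sqrt\sigma\le C$, so $Z$ and $P$ have limits at $b$.

If $Z(b)\ne0$, then $u=-P/Z$ has a limit and the solution continues. Thus $Z(b)=0$ and $|Z|\le C\sqrt\sigma\rho$. If $P(b)\neq0$, then $\sigma'=\sigma P^2/(rZ^2)\ge C^{-1}\rho^{-2}$ near $b$, which is impossible for $0<\sigma\le1$. Thus $P(b)=0$ and $|P|\le C\sigma X\rho$.

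Since $\sigma K=P\vp'$, integration by parts and \eqref{M} give
\[
\int_b^r\sigma K=-\int_b^r\big(\vp-\vp(r)\big)\sigma(A-\beta)\le C(\sigma X)(r)\,\rho .
\]
By \eqref{E}, the function $g=\sigma(E-1)$ obeys $rg'=\sigma(U_s-K)$. It therefore has a limit $g_b$, and
\begin{equation}\label{g}
|g-g_b|\le C\sigma X\rho .
\end{equation}
From $(\sigma|Z|)'=\sigma g$ we see that $g_b\ge0$.

We claim that $g_b\le C\sigma X$ on $(b,c)$. If $K\le X$ along a sequence $r\to b$, this follows from \eqref{M}. Otherwise $(r|f|)'=U-1-K<0$ near $b$, so $|f|$ is bounded below there. Then $g\le2\sigma K=2P^2/(\sigma r^2|f|)=O(\rho^2)$ and $g_b=0$. The claim and \eqref{g} give $K\le CX$.

Let $g_b>0$. Then $\sigma$ is bounded below, so $\int u^2ds<\infty$ and $\vp$ has a limit. Further, $|Z|\sim g_b\rho$ and $P=O(\rho)$. So $u$ is bounded and $U(b)>1$, and Lemma \ref{loc} gives (i).

Let $g_b=0$. Then \eqref{g} gives $E=1+O(\rho)$, hence $f=O(\rho^2)$. So $\tau\to-\infty$, the quantities $z$, $a$, $Y$ tend to $0$, and $\vp,\vp_\tau$ are bounded. The function $H$ is bounded as $\tau\to-\infty$, since a large value of either sign would make its Riccati equation blow up within unit time. Thus $z_\tau=-\vp_\tau^2+o(1)$, and $\vp_\tau^2$ is uniformly continuous. As $z\to0$, it follows that $\vp_\tau\to0$. In the same way the first equation \eqref{KS} gives $A-\beta\to0$. Hence $\vp\to\vp_*(b)$, $W(b)=1$ and
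\[
H_\tau=W'(b)/2b-H^2+o(1).
\]
This excludes $W'(b)<0$. If $W'(b)>0$, it forces $H\to\pm H_0$, and $a\to0$ selects the plus sign.

Finally, the second part of the proof of Lemma \ref{gap} uses only $P(b)=0$ and $Y(b)\le0$. So $c>r_*$ in both cases.
\end{proof}

\begin{lemma}\label{short}
Let $b\ge b_0$, and suppose that $|\vp(r_2)|\le C_0$ and that $H_2=H(r_2)$ is sufficiently large in terms of $C_0$. Then the end is regular and
\[
\ln(r_2/b)+|\vp(r_2)-\vp(b)|\le CH_2^{-2}\Delta(r_2),\qquad \Delta=|T|+|A-\beta| .
\]
\end{lemma}

\begin{proof}
Follow the solution inward from $r_2$. Since $K\le C(1+U)$, the bound $|\vp|\le C_0+1$ persists for a proper time independent of $H_2$. During this time $H_\tau\le-H^2+C$, so $H$ would blow up within the time $2/H_2$. The end is thus reached within that time, and it is regular by Lemma \ref{ends}.

On this stretch $r^2a$ increases with $\tau$, and $r^2a\vp_\tau=P$ and $r^2az=|Z|$ vanish at $b$. Integrating \eqref{KS} twice bounds the variation of $s$ and $\vp$ by $CH_2^{-2}\sup\Delta$. Since $\Delta$ is Lipschitz in $(s,\vp)$, we have $\sup\Delta\le2\Delta(r_2)$ for large $H_2$.
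\end{proof}

\begin{lemma}\label{closed}
The set $\cB(b_0)$ of BH in $\cB$ with $b\ge b_0$ is closed in $\cB$. Near a point of $\cB(b_0)$ with a regular end, $\cB(b_0)$ lies in the zero set of the analytic function $D$ of \eqref{D}. On this zero set the end is regular, and $b$ is the restriction of an analytic function.
\end{lemma}

\begin{proof}
The condition $b<b_0$ is open, by continuous dependence on the data. At a regular end $H\to+\infty$. Apply Lemma \ref{short} with $r_2$ arbitrarily close to $b$. It shows that nearby members of $\cB(b_0)$ have regular ends, with horizon data converging to $(b,\vp(b))$. Lemma \ref{loc} and Theorem \ref{uniq} give the rest.
\end{proof}

That a regular inner horizon costs one condition agrees with the count in \cite{HHKS}. The difficulty is to show that $D$ does not vanish identically. We shall continue a hypothetical family with $D\equiv0$ until one of its horizons becomes extremal. The next two subsections treat the two possibilities.

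\subsection{BH with nearly extremal event horizon}

Let $O$ be a connected open set with compact closure in $\cA$, and let $c=R_+e^\ve$ with $\ve>0$ small. Put $p=\vp_*(R_+)$. At the point $(R_+,p)$ define $f_2$ and $\nu>1$ by
\begin{equation}\label{nu}
f_2=-\tfrac12U_s=A(\kappa-p)>0,\qquad \nu(\nu+1)=\frac{U_{\vp\vp}}{2f_2}=\frac{2+1/p}{\kappa-p}.
\end{equation}
Rescale by $r=R_+e^{\ve x}$, $\vp=p+\ve\psi$ and $f=\ve^2\hat f$, so that $u=\psi_x$. The rescaled equations are analytic at $\ve=0$, and the proof of Lemma \ref{loc} applies to them. At $\ve=0$ they become $\hat f_x=2f_2x$ and a linear equation for $\psi$. With $\hat f(1)=0$,
\begin{equation}\label{leg}
\hat f=f_2(x^2-1),\qquad \big((x^2-1)\psi_x\big)_x=\nu(\nu+1)\big(\psi-\dot\vp_*(R_+)\,x\big).
\end{equation}
The solutions regular at $x=1$ are $\psi=u_0x+\mathrm{const}\cdot P_\nu(x)$, where $u_0$ is determined by \eqref{leg} and $P_\nu$ is the Legendre function.

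For a BH we have $A-\beta=vT=O(\ve)$ at $c$, so $\psi(1)$ is bounded. Since $|\psi_x|\le2$ for $x\ge1$ and $\nu>1$, no limit can contain $P_\nu$. Hence $\psi\to u_0x$ with all derivatives on compact subsets of $(-1,\infty)$, uniformly on $O$.

This limit has a regular horizon at $x=-1$. Fix $x_1>-1$ close to $-1$. Then \eqref{D}, taken at $x_1$, defines an analytic function $D(q,\gamma,\ve)$ on $O\times(0,\ve_0)$, which tends to $0$ with $\ve$.

\begin{lemma}\label{near}
If $D=0$, the end is regular. Conversely, for given $b_0$ and all sufficiently small $\ve$, uniformly on $O$, the inequality $b\ge b_0$ implies $D=0$.
\end{lemma}

\begin{proof}
The first claim is Lemma \ref{loc}. For the second, fix $x_2\in(-1,x_1)$. As $\ve\to0$ we have there $\Delta=O(\ve)$ and $H\to R_+^{-1}|x_2|\sqrt{f_2/(1-x_2^2)}$. Apply Lemma \ref{short} and then let $x_2\to-1$. The end is regular, and its rescaled data $(x,\psi)$ tend to $(-1,-u_0)$. So $D=0$ for small $\ve$.
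\end{proof}

We now evaluate $D$ where $\nu=3$. Integer Legendre indices also single out the regular linear modes in \cite{HHKS}. Here they allow $D$ to be computed from a finite Taylor expansion.

The recursion \eqref{hier} gives $\Lambda_2=\mu u_2+\ell(s,\vp,u)$, with $\ell$ analytic and
\begin{equation}\label{mu}
\mu=\tfrac12U_{\vp\vp}+3U_s+4uU_\vp+(1+u^2)\dot f+2ufu_2 .
\end{equation}
One more differentiation shows that $\Lambda_3$ is affine in $u_3$, with coefficient
\[
\tfrac12U_{\vp\vp}+6U_s+O\big(|U_\vp|+|\dot f|+|fu_2|\big).
\]
The remainder is a polynomial in $u_2$ whose nonlinear terms are $u_2^2\,O(|U_\vp|+|\dot f|+|fu_2|)$.

For $\nu=3$ we have $\mu=6f_2$ and $\frac12U_{\vp\vp}+6U_s=0$ at the extremal point. Let $w_0=-\ell/6f_2$, evaluated there with $u=u_0$. Let $\cL$ be the value of $\Lambda_3$ at that point for $u=u_0$ and $u_2=w_0$. On a bounded range of $x$ where $\psi\to u_0x$ smoothly, we have $\ve u_2\to0$, and therefore
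\begin{equation}\label{L3}
\Lambda_3=\cL+o(1)+O\big(|u_2-w_0|+\ve|u_3|\big).
\end{equation}

\begin{lemma}\label{res}
If $\nu=3$, then $D=\ve^2\big(C_1\cL/f_2+o(1)\big)$, where $C_1\ne0$ depends only on $x_1$.
\end{lemma}

\begin{proof}
Write $w=u_2$. We first bound $w$ on $[c,R_+e^\delta]$, for a small fixed $\delta$. Because $|u|\le2$, the quantities $T$, $U_\vp$, $\dot f$ and $fw$ are $O(\delta)$ there. So $\mu=6f_2+O(\delta)>0$ and $\ell$ is bounded. Also $\dot T=2f_2+O(\delta)$, so at the right endpoint $f$ is bounded below and $w$ is bounded. Apply the maximum principle to
\begin{equation}\label{w}
f\ddot w+(2\dot f+T)\dot w=\mu w+\ell .
\end{equation}
It covers the endpoint $c$ too, since $f=0$ and $2\dot f+T>0$ there. Thus $|w|\le C$, uniformly in $\ve$.

In the variable $x$, the linear equation \eqref{w} converges, with analytic coefficients, to
\[
(x^2-1)w_{xx}+6xw_x=6(w-w_0).
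\]
Its solutions regular at $x=1$, and also those regular at $x=-1$, are $w_0+\mathrm{const}\cdot x$. The bound just proved forces $w\to w_0$ in $C^1[x_1,1]$.

On the left of $x_1$ take the solution used in defining $\Theta$. It has a regular horizon near $x=-1$ and the same $\hat f,\psi,\sigma$ at $x_1$ as the BH, while $u$ jumps by $D$. By \eqref{eq}, $w$ jumps by $O(D/\ve)$. Since $x_1\neq0$, a solution of \eqref{w} regular at the left horizon is controlled by its value at $x_1$. So on the left, $w-w_0=o(1)+O(D/\ve)$ in $C^1$. Since $\ve u_3=w_x$, formula \eqref{L3} gives
\[
\Lambda_3=\cL+o(1)+O(D/\ve)
\]
on both sides.

The jump of $u_4=\ve^{-3}\psi_{xxxx}$ at $x_1$ is $\ve^{-3}\big(y''''(x_1)+o(1)\big)D$. Here $y$ solves Legendre's equation of degree $3$ with $y(x_1)=0$ and $y'(x_1)=1$. For this equation $J=(x^2-1)^4y''''$ is constant. It is nonzero, since otherwise $y$ would be a multiple of $P_3$, and $P_3(x_1)\ne0$.

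Integrate the second equation \eqref{hier} with $n=3$ between the two horizons. Only the jump contributes on the left side, and
\[
-\ve^5f_2^4\,\big(J+o(1)\big)\,D=\ve^7f_2^3\,\big(\cL+o(1)+O(D/\ve)\big)\int_{-1}^1(x^2-1)^3dx .
\]
Solving for $D$ proves the lemma.
\end{proof}

It remains to compute $\cL$. Consider first the Maxwell case and put $t=1/p$. Then $\nu=3$ means $t=5\pm\sqrt{13}$. Divide $f$, $T$ and $S=\beta-A$ by the extremal value $A_0$ of $A$. Denote their Taylor coefficients in $\xi=\ln(r/R_+)$ by $f_n$, $T_n$, $S_n$, and write $\vp=p+a_1\xi+a_2\xi^2+a_3\xi^3+\dots$ In these units
\[
A=e^{-2\xi-2(\vp-p)},\qquad \beta=t\vp e^{2\xi},\qquad f_2=1-p .
\]
The dilaton equation at orders $\xi$ and $\xi^2$ gives
\[
a_1=-\frac{24}{5(t+2)},\qquad a_2=\frac{2a_1(T_2+4-2t+2a_1)}{t+2},\qquad T_2=-2-2p-\tfrac{16}5a_1 .
\]
Here $a_1=u_0$ and $2a_2=w_0$. At order $\xi^3$ the coefficient $a_3$ cancels, and setting it to zero we find
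\begin{gather*}
3f_3=T_2-(1-p)(1+a_1^2),\\
T_3=\tfrac85a_2+\tfrac43(1-p)+(4-2t)a_1^2+\tfrac43a_1^3,\\
S_3=\tfrac43+2t(a_1+a_2)-4(1+a_1)a_2+\tfrac43(1+a_1)^3,\\
\cL/6A_0=S_3-2a_2(f_3+T_2)-a_1T_3 .
\end{gather*}
These explicit algebraic numbers have the following rounded values.
\[
\begin{array}{c|rrrrrr|r}
t&a_1&a_2&T_2&f_3&T_3&S_3&\cL/6A_0\\ \hline
5+\sqrt{13}&-0.453&1.272&-0.784&-0.616&0.383&12.866&16.6\\
5-\sqrt{13}&-1.414&0.438&1.091&0.081&-0.270&-0.756&-2.2
\end{array}
\]
Thus $\cL$ takes both signs.

In the Born--Infeld case every pair $0<p<\kappa<1$ occurs at $R_+$ for some $(q,\gamma)\in\cA$. Indeed, $\kappa$ fixes $R_+^2/q$, and then $A=\beta=1/(1+p)$ fixes $q$ and $\gamma$. By \eqref{nu}, the condition $\nu=3$ is the arc $\kappa=p+\frac16+\frac1{12p}$, whose ends at $\kappa=1$ are the two Maxwell points. Since $\dot\kappa=2\kappa(1-\kappa^2)$, the number $\cL$ is continuous along the arc and tends to the Maxwell values at its ends. So $\cL$ takes both signs in this case too.

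From now on $O$ is required to contain two points with $\nu=3$ and opposite signs of $\cL$. Countably many such sets cover $\cA$.

\begin{lemma}\label{N1}
Let $\cN_+$ be the set of $(q,\gamma)\in\cA$ for which $\liminf_{c\downarrow R_+}b>0$. Then $\cN_+$ has measure zero. Moreover, for each small $\ve$ there is $(q,\gamma)\in\cA$ for which the BH of radius $R_+e^\ve$ has a regular inner horizon.
\end{lemma}

\begin{proof}
Fix a small $\ve_1$. By Lemma \ref{res}, the analytic function $D(\cdot,\cdot,\ve_1)$ takes both signs on $O$. Its zero set is therefore nonempty and has measure zero. At a point of $\cN_+\cap O$, Lemma \ref{near} gives $D=0$ for all small $\ve$, and hence, by analyticity, for $\ve=\ve_1$.
\end{proof}

\subsection{BH with extremal internal end}

\begin{lemma}\label{N2}
The set $\cN_-$ of $(q,\gamma)\in\cA$ for which some non-extremal BH has an extremal end has measure zero.
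\end{lemma}

\begin{proof}
\emph{The interior is unique.} By Lemma \ref{ends}, it tends as $\tau\to-\infty$ to the equilibrium of \eqref{KS} with $r=b=R_-$, $\vp=L\equiv\vp_*(R_-)$ and $H=H_0$. The linearization there is block triangular. The variable $s$ has exponents $H_0$ and $-2H_0$, the variable $H$ has exponent $-2H_0$, and the $\vp$ block is a damped oscillator. So the equilibrium is hyperbolic, with a one-dimensional unstable manifold that depends analytically on $(q,\gamma)$. The constraint holds on this manifold, because its defect is proportional to $(r^2a)^{-2}$ and tends to zero as $\tau\to-\infty$. The interior must be the branch $\Gamma$ with $r>R_-$, and $\Gamma$ determines $c$. The unstable eigenvector gives
\begin{equation}\label{v0}
v(b)=\frac{2(1+\kappa)}{2L+1/L+2-2\kappa}\in(0,2/L).
\end{equation}

\emph{The radius $c$ is bounded.} By \eqref{E},
\[
\dot E-2E=-2(1+\kappa)A-3K-u^2(E-1),
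\]
so $E/r^2$ decreases wherever $E\ge1$. As $E(b)=1$, we get $\gamma^2\vp^2\le E/r^2\le b^{-2}$. From \eqref{div}, $\int_b^c\sigma(A+B)=\int_b^c\sigma$ and $\int_b^c\sigma B\le\int_b^c\sigma A$. So the mean of $A$ with weight $\sigma\,dr$ is at least $1/2$. Since $\sigma$ is nondecreasing, the mean of $r^{-2}$ with that weight is at most $1/bc$. Therefore
\begin{equation}\label{cmax}
bc\le2q^2e^{2/(\gamma b)} .
\end{equation}

\emph{The set $\cN_-$ is closed and analytic in $\cA$.} Take a sequence in $\cN_-$ converging in $\cA$. The radii $c$ are bounded by \eqref{cmax}, and stay away from $R_+$ by Lemma \ref{near}. By Lemma \ref{closed}, any limit BH has $b>0$, and its end cannot be regular. Thus $\cN_-$ is closed and $c$ is continuous on it.

Near a point of $\cN_-$, membership means that for some nearby $c$ the BH and $\Gamma$ have the same $(f,\vp,u)$ at a fixed interior radius. These are three analytic equations in $(q,\gamma,c)$. By \eqref{law}, one of them has nonzero derivative in $c$. Eliminating $c$ shows that $\cN_-$ is locally the zero set of analytic functions. Since $\cA$ is connected, $\cN_-$ either has measure zero or equals $\cA$.

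\emph{The set $\cN_-$ is not all of $\cA$.} We use the slow-roll mechanism familiar from chaotic inflation \cite{Linde}. Take $L=100$, $\gamma^{-2}=L(L+1)$, and $q$ such that $h(1)=e^{2L}/(L+1)$. Then $(q,\gamma)\in\cA$, $R_-=1$ and $\vp_*(1)=L$. Also $q\le e^{2L}$, because $h(1)\ge2q/3$ for $q\ge1$. If this point belonged to $\cN_-$, then \eqref{cmax} would give $\ln c<602$.

Put $\theta=1/20$. By \eqref{v0}, initially $0<v<\theta$. As long as this holds and $\vp>50$, the ratio $\beta/A$ increases from $1$. The function $I=\theta(U-1)-(\beta-A)$ starts from $0$ and obeys
\[
\dot I\ge\beta\,\big[\theta(2\vp-2\theta-2)-4\big]>0 .
\]
The right side of the equation $|f|\dot v=\beta-A-(U-1)v$ is then positive at $v=0$ and equals $-I<0$ at $v=\theta$. So $0<v<\theta$ persists until $\vp=50$. Since $\vp(c)<1$ by \eqref{e1}, we get $\ln c\ge50/\theta=1000$, a contradiction.
\end{proof}

\section{The Main Result and Its Discussion}

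Let $\cN$ be the union of $\cN_+$, $\cN_-$ and the discriminant curve. It has measure zero and contains no point below that curve.

\begin{theorem}\label{main}
In both the Born--Infeld and the Maxwell model, let $(q,\gamma)\notin\cN$. Then all non-extremal BH, with at most countably many exceptions, have exactly one horizon: the solution continues with $f<0$ from the event horizon to a curvature singularity at $r=0$. For suitable $(q,\gamma)\in\cA$ there exist non-extremal BH with a regular inner horizon.
\end{theorem}

\begin{proof}
The last statement is contained in Lemma \ref{N1}.

Fix $(q,\gamma)\notin\cN$. Every end $b>0$ is then regular. By Lemma \ref{ends} and Theorem \ref{uniq}, the BH with $b>0$ belong to one analytic family parametrized by $c\in(c_0,\infty)$. Here $c_0=r_*$ below the discriminant curve and $c_0=R_+$ above it.

Suppose that uncountably many have $b>0$. Then, for some $b_0>0$, the radii with $b\ge b_0$ accumulate at a point $c_1\in(c_0,\infty)$. By Lemma \ref{closed} and the identity theorem, all BH with $c$ near $c_1$ have a regular inner horizon $b(c)$, analytic in $c$.

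Let $(c_2,c_1]$ be the maximal interval with this property. Applying \eqref{law} at both horizons gives
\[
\frac{db}{dc}=\frac{T(c)}{\sigma(b)T(b)}<0 ,
\]
so $b(c)\ge b(c_1)$ on the interval. If $c_2>c_0$, Lemma \ref{closed} and the identity theorem extend the interval beyond $c_2$. Hence $c_2=c_0$.

Above the discriminant curve this means $(q,\gamma)\in\cN_+$, which was excluded. Below the curve let $c\downarrow r_*$. By Lemma \ref{ext}, a subsequence of the horizon data converges to the data of a regular horizon at $r_*$ with $f'>0$. By continuous dependence, its interior has an end $b\ge b(c_1)>0$. This contradicts the inequality $c>r_*$ of Lemma \ref{ends}.
\end{proof}

For $(q,\gamma)\notin\cN$, then, there is no interval of masses on which non-extremal BH have two or three horizons. The intervals described in \cite{BF}, and the nonsingular inner horizons of large BH described in \cite{HH}, cannot be exact features of the equations on any open set of parameters. The radius $c$ already determines $\vp(c)$ and with it the whole interior, so regularity at a second horizon is one condition too many. The mismatch $D$ can be small, as it is near extremality, and this may be why it was not seen numerically.

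In the Maxwell case the discriminant curve is $q\gamma=e/2$ \cite{GH,HH}. For every $q\gamma<e/2$, Theorem \ref{main} confirms the single-horizon conclusion argued in \cite{GH}, up to countably many masses.

\section{Conclusion}

For charged BH with the dilaton potential $\gamma^2\vp^2$, the bound of three horizons holds for every solution, with multiplicities counted. For almost all $(q,\gamma)$ the true number is one, apart from at most countably many non-extremal BH. Exceptions with a regular inner horizon do occur, so the word ``generic'' cannot be dropped.

We have not decided whether the sets $\cN_\pm$ are empty, or whether some exceptional BH has three regular horizons.

\end{document}
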